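\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{notation}[theorem]{Notation}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Wh}{Wh}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\stwostwo}{S^2\times S^2}

\begin{document}

\title{Pseudo-isotopy and stable isotopy without the light bulb theorem}
\author{Claude}
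\date{Autonomous unpublished manuscript}

\thanks{
\newline\noindent\emph{Primary class:} 57R52
\newline\noindent\emph{secondary class:} 57R50, 57K40
\newline\noindent\emph{keywords:} pseudo-isotopy, stable isotopy, finger moves}

\begin{abstract}
Gabai proved that the diffeomorphisms of a compact oriented 4-manifold which are stably isotopic to the identity are exactly the ends of pseudo-isotopies with vanishing first Hatcher--Wagoner obstruction. We give a proof that does not use the 4-dimensional light bulb theorem. Beyond the Hatcher--Wagoner normal form it needs only isotopy extension, general position and finger moves.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Gabai's approach \cite{Ga2} to the smooth 4-dimensional Schoenflies conjecture compares two weakenings of isotopy. One is pseudo-isotopy. The other is stable isotopy, that is, isotopy after connected sum with copies of $\stwostwo$. The comparison involves the first Hatcher--Wagoner invariant $\Sigma(f)\in\Wh_2(\pi_1(M))$ of a pseudo-isotopy $f$ of $M$, and appears as Theorems 0.3 and 2.5 of \cite{Ga2}. The purpose of this paper is to give it a simpler proof.

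\begin{theorem}[Gabai]\label{main}
For a diffeomorphism $\phi$ of a compact oriented 4-manifold $M$, the following are equivalent.

i) $\phi$ is stably isotopic to $\id$.

ii) Some pseudo-isotopy $f$ from $\id$ to $\phi$ has $\Sigma(f)=0$.

\noindent When they hold, there is a stable isotopy that begins at the identity of $M\#_k\stwostwo$ for some $k$.
\end{theorem}

For simply connected $M$, the implication from ii) to i) is due to Quinn \cite{Qu}, with a correction in \cite{GGHKP}. The general case is applied to $S^1\times S^3$ in \cite{Ga2}, and to the stable smoothing of topological isotopies in \cite{OPR} and \cite{GOP}.

That implication is the hard one. Gabai first normalizes a 1-parameter family of handle structures, following Gay \cite{Gay}. He then applies the light bulb theorem \cite{Ga1} twice to systems of spheres in a middle level. When $\pi_1(M)$ has 2-torsion this calls for the theorem of Schneiderman and Teichner \cite{ST} and the Freedman--Quinn invariant. Finally he builds a second family and compares it with the first by Cerf's uniqueness of death.

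None of these steps is needed below. We read the given family once from the bottom and once from the top, and replace the light bulb theorem by the following observation. Suppose that two discs with the same boundary cap off to isotopic spheres. Then the discs are themselves isotopic after surgery on a circle $c$ parallel to their boundary. After some finger moves, $c$ shrinks to a point in the complement of both discs, and so the surgery is just one more stabilization. The isotopy we started with is thus reused, and no classification of spheres or discs is required. Torsion in $\pi_1(M)$ plays no role.

\begin{remarks}
i) Killing commutators of meridians by finger moves is Casson's idea \cite{Ca}. Recognizing a surgery as a stabilization by shrinking its circle goes back to Wall \cite{Wa}. Trading spheres for discs in the exterior of a dual is familiar from \cite{Ga1} and \cite{KT}. Our proof of the easy implication is Gabai's transplanting construction, written in terms of the diffeomorphism that it produces.

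ii) Our observation is made precise in Proposition \ref{discs}. Its statement can also be deduced from the light bulb theorems. What is offered here is its elementary proof and the fact that it suffices. The closest statement I know is due to You and Zhang \cite{YZ}, who use the Dax invariant to study discs with a common dual after stabilization.

iii) A family with $k$ eyes gives us an isotopy after $2k$ stabilizations. Theorem \ref{main} makes no claim about this number, but Gabai's method needs only $k$, and we do not recover that refinement \cite[Corollary 2.10]{Ga2}. The results of \cite{Ga2} on presentations of Schoenflies balls are not treated here.
\end{remarks}

\noindent\textbf{Conventions}: Everything is smooth. Working one component at a time, we take 4-manifolds to be connected. $\Diff(Z)$ is the group of orientation preserving diffeomorphisms of $Z$ that are the identity near $\partial Z$, and $\simeq$ denotes isotopy in this group. In Theorem \ref{main}, $\phi\in\Diff(M)$. Discs and spheres are parametrized, and isotopies of discs are stationary near the boundary.

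\section{Stabilization and surgery}

\begin{definition}
Let $\mB$ be a union of $k$ disjoint 4-balls in the interior of a compact oriented 4-manifold $Z$. Replacing each ball by $\stwostwo\setminus\inte(B^4)$ gives $Z_k$. A $\psi\in\Diff(Z)$ that is the identity near $\mB$ extends by the identity to $\psi\#\id\in\Diff(Z_k)$. A \emph{stabilization of $\phi$ at $\mB$} is a diffeomorphism isotopic to $\psi\#\id$ for some such $\psi\simeq\phi$. Two diffeomorphisms are \emph{stably isotopic} if they have a common stabilization.
\end{definition}

Stabilizations exist by the disc theorem, but they may depend on how the balls are brought back into place. The next lemma deals with this. We use the fact that restricting embeddings to a compact submanifold $K$ is a fibration \cite{Pa}. In particular:

\begin{itemize}
\item[$(*)$] An isotopy that restricts to a null homotopic loop of embeddings of $K$ can be deformed, fixing its ends, to be stationary on $K$.
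\end{itemize}

\noindent If $K$ consists of $k$ discs of dimension $j$, its space of embeddings is homotopy equivalent to the space of $k$-tuples of tangent $j$-frames at distinct points.

\begin{lemma}\label{balls}
Let $Y\subset Z$ be a compact connected 4-dimensional submanifold with $\mB\subset\inte(Y)$ and $\pi_1(Y)\to\pi_1(Z)$ onto. Let $\alpha\in\Diff(Y)\subset\Diff(Z)$. Then each stabilization of $\alpha\in\Diff(Z)$ at $\mB$ is isotopic to some $\alpha_1\#\id$ with $\alpha_1\simeq\alpha$ in $\Diff(Y)$.
\end{lemma}

\begin{proof}
Let the stabilization be $\psi_1\#\id$, where $\psi_t\in\Diff(Z)$ and $\psi_0=\alpha$. The path of embeddings $\psi_t|\mB$ has both ends in $Y$. By the hypothesis on $\pi_1$ and the description by frames, it is homotopic rel ends to a path of embeddings in $Y$. Extend that path to $\alpha_t\in\Diff(Y)$ with $\alpha_0=\alpha$. Applying $(*)$ to the isotopy from $\alpha_1$ through $\alpha$ to $\psi_1$ shows that $\alpha_1$ and $\psi_1$ are isotopic rel $\mB$.
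\end{proof}

\begin{notation}\label{standard}
The \emph{standard circle} in $B^4\subset\BR^2\times\BR^2$ is a round circle in the interior of $B^2\times0$. It has a product tubular neighborhood $S^1\times B^3$, which meets the flat spanning disc in $S^1\times[0,1]u_0$ for a point $u_0\in S^2$.

Given $k$ balls $\mB\subset M$, let $\mC$ be the union of their standard circles and $N(\mC)$ the union of these neighborhoods. Put $X=M\setminus\inte N(\mC)$, and let $\mD=D_1\cup\dots\cup D_k\subset X$ be what remains of the flat discs. Surgery on $\mC$ gives
$$M_k=X\cup\textstyle\bigsqcup_k D^2\times S^2 .$$
The $i$th summand contains the \emph{green} sphere $G_i=0\times S^2$ and the \emph{red} sphere $R_i=D_i\cup(D^2\times u_0)$. Their unions are $\mG$ and $\mR$. Replacing $u_0$ by nearby points $u$ gives disjoint parallel copies $\mD^u$ and $\mR^u$. Since $M_k$ is obtained from $X$ by adding 2-cells along $\partial\mD$ and 4-cells, $\pi_1(X)=\pi_1(M_k)$.

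An $\alpha\in\Diff(X)$ extends by the identity both to $\alpha_M\in\Diff(M)$ and to $\hat\alpha\in\Diff(M_k)$. Finally, fix $k$ more balls $\mB'$, disjoint from $\mB$. Let $X'$ and $M'$ be the results of summing $X$ and $M$ with $\stwostwo$ at each ball of $\mB'$.
\end{notation}

\section{Isotopy of spheres implies stable isotopy of discs}

This section proves our substitute for the light bulb theorem and then restates it for diffeomorphisms.

\begin{proposition}\label{discs}
Let $\mD'\subset X\setminus\mB'$ be a union of $k$ disjoint properly embedded discs that agrees with $\mD$ near the boundary. Let $\mR'\subset M_k$ be obtained from $\mR$ by replacing $\mD$ with $\mD'$. If $\mR'$ is isotopic to $\mR$ in $M_k$, then $\mD'$ is isotopic to $\mD$ in $X'$.
\end{proposition}

We need a version of Casson's trick. It is stated for discs, and not only for their boundary curves, so that it will control a framing.

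\begin{lemma}\label{fingers}
Let $\mA=\bigsqcup A_j$ and $\mA'=\bigsqcup A'_j$ be transverse systems of $k$ properly embedded discs in $X$ with disjoint boundaries, and put $Y=X\setminus(\mA\cup\mA')$. Assume that for each $j$ some 2-sphere meets $\mA\cup\mA'$ transversely in just two points, one on $A_j$ and one on $A'_j$. Let $E_1,\dots,E_k$ be discs in $X$ with boundary in $Y$. Assume that in the universal cover of $X$ every lift of an $E_i$ has intersection number zero with every lift of an $A_j$ or $A'_j$.

Then after finitely many finger moves of $\mA'$ through $\mA$, each $E_i$ is homotopic rel boundary into the complement of $\mA\cup\mA'$. The moves can be chosen to miss the $\partial E_i$ and a regular neighborhood of any given finite graph in $Y$.
\end{lemma}

\begin{proof}
Let $P=\pi_2(X,Y)$, and join each $\partial E_i$ to the base point so that $[E_i]\in P$. The action of $\pi_1(Y)$ on $P$ satisfies $(\partial a)\cdot b=aba^{-1}$ \cite[Lemma 4.39]{Ha}. In particular $\ker\partial$ is central. By a \emph{meridian} we mean the class in $P$ of a small normal disc to $\mA$ or $\mA'$, with either orientation and any path in $Y$ to the base point. The set of meridians is closed under conjugation, and by transversality it generates $P$.

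Write $[E_i]$ as a product of meridians, one for each intersection point. Each meridian lifts to a normal disc of a definite lift of some $A_j$ or $A_j'$. Two meridians with the same lifted disc and the same sign differ by the action of a loop in $Y$ that is null homotopic in $X$. Such a loop lies in $\partial P$, so they are conjugate. The hypothesis on intersection numbers therefore gives $[E_i]\in[P,P]$.

The given spheres show that modulo $\ker\partial$ every meridian of $\mA'$ equals a meridian of $\mA$, and conversely. Central factors do not change commutators. So each $[E_i]$ is a product of commutators $[m_r,m_r']$, where $m_r$ is a meridian of $\mA$ and $m_r'$ is a meridian of $\mA'$.

The base paths of $m_r'$ and $m_r$ together form an arc from $\mA'$ to $\mA$. By general position, make these arcs disjoint, embedded and disjoint from the sets to be avoided. Let $U_r$ be thin ball neighborhoods of them and let $Y_0=Y\setminus\bigcup\inte(U_r)$. Arcs have codimension three, so $(Y,Y_0)$ is 2-connected and $\pi_2(X,Y_0)=P$. Thus our formulas for the $[E_i]$ already hold in $\pi_2(X,Y_0)$.

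Do a finger move along the $r$th arc inside $U_r$, for every $r$, and let $Y_1\supset Y_0$ be the new complement. The group $\pi_2(U_r,U_r\cap Y_1)\cong\pi_1(U_r\cap Y_1)$ is abelian, since it is generated by two meridian circles that lie on the linking torus of a new double point \cite{Ca}. Both $m_r$ and $m_r'$ come from this group along a common base path. Hence they commute in $\pi_2(X,Y_1)$, and there $[E_i]=1$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{discs}}: Add a thin collar to each component $S^1\times B^3$ of $N(\mC)$, and write the result as $T_i=S^1\times 2B^3$. We may assume that $\mD'$ agrees with $\mD$ in $T_i$ and that $\mD^u\cap T_i=S^1\times[1,2]u$. Choose $u_1,u_2\in S^2$ close to $u_0$ and on opposite sides of it. Put
$$\mA=\mD^{u_1},\qquad c_i=S^1\times\tfrac32u_2\subset T_i .$$
Give $c=\bigcup c_i$ the product framing. Let $X_c$ be the result of surgery on $X$ along a thin neighborhood $N(c)$.

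\vskip 8pt
\noindent\emph{Step 1}: $\mD'$ is isotopic to $\mD$ in $X_c$.
\vskip 8pt

\noindent\emph{Proof of Step 1.} Let $K_i\subset R_i$ be the disc $(D^2\times u_0)\cup(S^1\times[1,2]u_0)$ and let $K=\bigcup K_i$. The isotopy from $\mR$ to $\mR'$ restricts to a loop of embeddings of $K$. We claim that this loop is null homotopic.

Let $x_i=R_i\cap G_i$, and choose lifts $\tilde R_i$ and $\tilde G_i$ to the universal cover of $M_k$ that meet at a point $\tilde x_i$. The lifted isotopy takes $\tilde R_i$ to a lift of $R_i'$, which must still meet $\tilde G_i$ because the intersection number is $\pm1$. As $R_i'\cap G_i=x_i$, this lift passes through $\tilde x_i$. So the track of $x_i$ is a null homotopic loop. The space of 2-frames in $\BR^4$ is simply connected, and the ordered configuration space of $k$ points in $M_k$ has fundamental group $\pi_1(M_k)^k$. The claim follows.

By $(*)$ we can take the isotopy to be stationary on $K$. A thin enough neighborhood $N(\ell)$ of the circles $\ell_i=S^1\times\frac32u_0\subset K_i$ then meets the moving spheres only in $K$. Hence the discs of $\mR$ and $\mR'$ lying outside these circles are isotopic in $M_k\setminus\inte N(\ell)$.

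This manifold is $X_c$. To see this, choose a diffeomorphism $h$ of $2B^3$, the identity near the boundary, which takes a small ball about $\frac32u_2$ onto $B^3$ by a translation and dilation, takes $B^3$ onto a small ball about $\frac32u_0$, and takes the segment $[1,2]u_0$ into itself. Using $\id\times h$ on each $T_i$ and the identity elsewhere sends $N(c)$ to $N(\mC)$ and $N(\mC)$ to $N(\ell)$. It induces a diffeomorphism $X_c\to M_k\setminus\inte N(\ell)$ that takes $\mD$ and $\mD'$ to the two systems of discs just considered.\qed

\vskip 8pt
\noindent\emph{Step 2}: After an isotopy of $\mD'$ in $X\setminus(N(c)\cup\mB')$, there is a diffeomorphism $\kappa:X_c\to X'$ which is the identity near $\partial X\cup\mA\cup\mD'$.
\vskip 8pt

\noindent\emph{Proof of Step 2.} Make $\mD'$ transverse to $\mA$. We apply Lemma \ref{fingers} with $\mA'=\mD'$ and with $E_i\subset D_i^{u_2}$ the disc bounded by $c_i$. The required spheres are $\mathrm{pt}\times\frac54S^2\subset T_j$. The disc $E_i$ misses $\mA$, and
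$$E_i\cap\mD'=R_i^{u_2}\cap\mR' .$$
Now $\mR'$ is homotopic to $\mR$, which misses $R_i^{u_2}$, and $\pi_1(X)=\pi_1(M_k)$. So all the lifted intersection numbers vanish. After finger moves of $\mD'$ that miss $N(c)\cup\mB'$, each $c_i$ therefore bounds a singular disc in $Y=X\setminus(\mA\cup\mD')$ that is homotopic to $E_i$ rel boundary in $X$. Note that these moves are isotopies of $\mD'$.

Shrink each $c_i$ along its singular disc to a small circle, and move that circle through $Y$ to the standard circle of the $i$th ball of $\mB'$. A generic homotopy of a link in a 4-manifold is an isotopy, so this can be done by an isotopy of $c$ in $\inte(Y)$.

The isotopy also matches the framings. A circle in $X$ has two framings up to homotopy. Given a null homotopy of the circle, they are distinguished by whether the resulting trivialization of $TX$ along the circle extends over it. The answer is the same for $c_i$ with $E_i$ as for a standard circle with its flat disc, because these have diffeomorphic neighborhoods as framed circles with discs. By construction the track of $c_i$ together with the flat disc in $\mB'$ is homotopic to $E_i$, so the framings agree.

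Isotopy extension now gives a diffeomorphism of $X$, compactly supported in $\inte(Y)$, that takes $N(c)$ to the product neighborhoods of the standard circles in $\mB'$. It induces $\kappa$.\qed

\vskip 8pt
\noindent\emph{Step 3}: $\mD'$ is isotopic to $\mD$ in $X'$.
\vskip 8pt

\noindent\emph{Proof of Step 3.} An isotopy in $X\setminus(N(c)\cup\mB')$ is an isotopy in both $X_c$ and $X'$. So the modification of $\mD'$ in Step 2 affects neither Step 1 nor the desired conclusion. Slide $\mD$ through the discs $\mD^u$ to $\mA$, damping the motion in a very thin collar of $\partial X$. This is another such isotopy, and it ends at discs $\mD''$ on which $\kappa$ is the identity. By Step 1, $\mD'$ is isotopic to $\mD''$ in $X_c$. Applying $\kappa$ shows that $\mD'$ is isotopic to $\mD''$ in $X'$, and hence to $\mD$. This proves the proposition.\qed

\begin{corollary}\label{common}
Let $\alpha\in\Diff(X)$, and suppose that $\hat\alpha|\mR$ is isotopic in $M_k$ to the inclusion. Then every stabilization of $\hat\alpha$ at $\mB'$ is a stabilization of $\alpha_M$ at $\mB\cup\mB'$.
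\end{corollary}

\begin{proof}
By Lemma \ref{balls} for $X\subset M_k$, we may assume that $\alpha$ is the identity near $\mB'$ and that the stabilization is $\hat\alpha\#\id$. Apply Proposition \ref{discs} to $\mD'=\alpha(\mD)$. By isotopy extension, $\alpha\#\id\simeq\chi$ in $\Diff(X')$ for some $\chi$ that fixes $\mD$ pointwise.

The normal derivative of $\chi$ along $D_i$ represents an element of $\pi_2(SO(2))=0$. By uniqueness of tubular neighborhoods we may therefore assume that $\chi$, extended over $N(\mC)$, is the identity on a regular neighborhood of $N(\mC)\cup\mD$. This neighborhood consists of one smaller ball in each ball of $\mB$. An ambient isotopy that is stationary near $N(\mC)$ shrinks $\mB$ into it. After conjugating by this isotopy, $\chi$ is the identity near $\mB$.

Extending the isotopy from $\alpha\#\id$ to $\chi$ over $N(\mC)$ gives $\alpha_M\#\id\simeq\chi$ in $\Diff(M')$. Extending it instead over the copies of $D^2\times S^2$ gives $\hat\alpha\#\id\simeq\chi\#\id$. So $\hat\alpha\#\id$ is a stabilization at $\mB$ of $\alpha_M\#\id\in\Diff(M')$. By Lemma \ref{balls} for $M\setminus\inte(\mB')\subset M'$, it is a stabilization of $\alpha_M$ at $\mB\cup\mB'$.
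\end{proof}

\section{From pseudo-isotopy to stable isotopy and back}

We first recall what the vanishing of $\Sigma$ means for handle structures. This is also the starting point of \cite[\S2]{Ga2}.

\begin{definition}
A \emph{pseudo-isotopy from $\id$ to $\phi$} is a diffeomorphism $f$ of $M\times I$ that is the identity near $M\times0\cup\partial M\times I$ and is $\phi\times\id$ near $M\times1$.

A \emph{pair} $(q,v)$ is a function $q:M\times I\to I$ with a gradient like vector field $v$, considered up to positive rescaling. Near the boundary it must agree with the \emph{product pair}, which consists of the projection and the vertical field. As usual, $v$ is required to be standard in Morse charts, and in a family these charts vary smoothly. By integrating $v$, a nonsingular pair is the image of the product pair under a diffeomorphism of $M\times I$ that fixes $M\times0$ and depends continuously on the pair. The image of a $B^4\times I$ under this diffeomorphism is called a \emph{flow tube}.

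The \emph{standard birth} is the path of pairs, supported in the interior of a flow tube, obtained by cutting off the family
$$z^3-\tau z-|x|^2+|y|^2,\qquad x,y\in\BR^2,\quad z\in\BR,$$
as $\tau$ increases through $0$. It is invariant under the action of $O(2)\times O(2)$ on $B^4$. It creates a critical point of index 2 below level $1/2$ and one of index 3 above that level. Its reverse is the \emph{standard death}.

A \emph{Hatcher--Wagoner family} for $f$ is a path from the product pair to its image under $f$ that consists, in order, of

i) a path of nonsingular pairs,

ii) standard births in $k$ disjoint flow tubes,

iii) a path of Morse pairs in which level $1/2$ separates the index 2 points from the index 3 points, and no flow line joins two critical points of equal index,

iv) standard deaths in $k$ disjoint flow tubes,

v) a path of nonsingular pairs.
\end{definition}

\begin{theorem}[Hatcher--Wagoner]\label{hw}
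A pseudo-isotopy $f$ of a compact 4-manifold has $\Sigma(f)=0$ exactly when it has a Hatcher--Wagoner family.
\end{theorem}

See \cite[Chapter V, \S6 and Chapter VI, Proposition 3]{HW}, where the condition is that the Cerf diagram consists of nested eyes of indices 2 and 3, with independent births and deaths and no handle slides. Taking the births and deaths to be standard is Cerf's normal form \cite[Chapter III]{Ce}; compare \cite[\S0]{GGH}. We have not prescribed the order of the critical values of a given index, since in the absence of handle slides it can be chosen freely.

\begin{notation}
The \emph{model pair} $(q,v)$ is obtained from the product pair by standard births in $\mB\times I$. Its 2-handles are attached along $\mC\subset M\times0$, and its middle level $q^{-1}(1/2)$ is $M_k$. In that level $\mG$ consists of the ascending spheres of the index 2 points and $\mR$ of the descending spheres of the index 3 points.

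Turned upside down, the model has the same form. Thus $M_k$ is also the result of surgery on a standard link $\mC^*\subset\mB\times1$, with exterior $X^*$. Notation \ref{standard} and Corollary \ref{common} apply to this description with $\mG$ and $\mR$ interchanged. Both descriptions identify the complement of the summands with $M\setminus\mB$ in the same way.
\end{notation}

\noindent\emph{Proof of Theorem \ref{main}}: ii) implies i): Take a Hatcher--Wagoner family for $f$, and let $(q_t,v_t)$, $t\in[0,1]$, be its Morse part.

\vskip 8pt
\noindent\emph{Step 1}: We may assume that $(q_0,v_0)$ is the model pair and that $(q_1,v_1)$ is its image under a diffeomorphism $F$ of $M\times I$ whose bottom and top satisfy $F_-\simeq\id$ and $F_+\simeq\phi$. We may also assume that $F$ takes the Morse charts at time $0$ to their continuations at time $1$.
\vskip 8pt

\noindent\emph{Proof of Step 1.} Integrate the nonsingular pairs just before the births and just after the deaths. Since the standard birth has an orientation reversing symmetry, we can take all the flow tubes to be positively oriented, and then use the disc theorem to make them the images of $\mB\times I$. This expresses $(q_0,v_0)$ and $(q_1,v_1)$ as images of the model under diffeomorphisms $F_0$ and $F_1$. Their bottoms are isotopic to $\id$. By the two nonsingular parts of the family, their tops are isotopic to $\id$ and $\phi$ respectively. Pull the path back by $F_0$ and put $F=F_0^{-1}F_1$.

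We are free to precompose $F$ with $\rho\times\id$, where $\rho\simeq\id$ permutes the balls of $\mB$ and on some of them reflects both $\BR^2$ factors. So we can arrange that $F$ takes each index 2 point to its continuation and matches the orientations of the ascending spheres. The algebraic intersection matrix of the green and red spheres is constant in $t$, and with suitable orientations it is the identity. This forces $F$ to do the same for the index 3 points and their descending spheres. As $F$ preserves orientation, it matches both the ascending and the descending orientations at every critical point.

Two Morse charts with the same two orientations are joined by a path of Morse charts. Indeed, their transition map rescales to its linear part, which lies in the connected group $SO(2)\times SO(3)$. We use these paths to adjust the charts near $t=1$.\qed

\vskip 8pt
\noindent\emph{Step 2}: There are $\alpha\in\Diff(X)$ and $\beta\in\Diff(X^*)$ such that $\alpha_M\simeq\id$, $\beta_M\simeq\phi$ and $\hat\alpha\simeq\hat\beta$.
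\vskip 8pt

\noindent\emph{Proof of Step 2.} Write $M(e)$ for surgery on a framed link $e$, and $\bar g:M(e)\to M(g\circ e)$ for the map induced by $g\in\Diff(M)$. Since there are no handle slides, the charts at the index 2 points and the flow of $v_t$ determine framed links and diffeomorphisms
$$e_t:\textstyle\bigsqcup_kS^1\times B^3\to M\times0,\qquad \lambda_t:M(e_t)\to q_t^{-1}(1/2),$$
varying smoothly with $t$ \cite[\S3]{Mi}. The index 3 points likewise determine framed links $e_t^*$ in $M\times 1$ and diffeomorphisms $\lambda_t^*$. We regard $\lambda_0$ and $\lambda_0^*$ as identifications with $M_k$.

Choose isotopies $a_t,b_t$ of $M$, starting at $\id$, with $a_te_0=e_t$ and $b_te_0^*=e_t^*$. Then $\lambda_t\bar a_t$ and $\lambda_t^*\bar b_t$ are two families of diffeomorphisms $M_k\to q_t^{-1}(1/2)$ that agree at $t=0$. Hence $\lambda_1\bar a_1$ is isotopic to $\lambda_1^*\bar b_1$.

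By Step 1, $F_-e_0=e_1$ and $F_+e_0^*=e_1^*$. So $a_1^{-1}F_-$ is the identity on $N(\mC)$ and $b_1^{-1}F_+$ is the identity on $N(\mC^*)$. After shrinking these neighborhoods slightly, we can write
$$\alpha_M=a_1^{-1}F_-\simeq\id,\qquad \beta_M=b_1^{-1}F_+\simeq\phi$$
with $\alpha\in\Diff(X)$ and $\beta\in\Diff(X^*)$. Since $F$ respects levels, flow lines and charts, its restriction to the middle level can be computed from either end. It equals both $\lambda_1\bar F_-$ and $\lambda_1^*\bar F_+$. That is,
$$(\lambda_1\bar a_1)\circ\hat\alpha=F|M_k=(\lambda_1^*\bar b_1)\circ\hat\beta ,$$
and so $\hat\alpha\simeq\hat\beta$.\qed

\vskip 8pt
\noindent\emph{Step 3}: $\id$ and $\phi$ have a common stabilization.
\vskip 8pt

\noindent\emph{Proof of Step 3.} The map $\hat\alpha$ fixes $\mG$ pointwise and $\hat\beta$ fixes $\mR$ pointwise. As they are isotopic, $\hat\alpha|\mR$ and $\hat\beta|\mG$ are isotopic to the inclusions. Let $\Psi$ be any stabilization of $\hat\alpha$ at $\mB'$. It is also a stabilization of $\hat\beta$. By Corollary \ref{common} applied at the bottom, $\Psi$ is a stabilization of $\alpha_M\simeq\id$ at $\mB\cup\mB'$. By the same corollary applied at the top, $\Psi$ is a stabilization of $\beta_M\simeq\phi$ at $\mB\cup\mB'$.\qed

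\vskip 10pt
\noindent i) implies ii): Suppose that $\psi_0\#\id\simeq\psi_1\#\id$, where $\psi_0\simeq\id$ and $\psi_1\simeq\phi$ are the identity near a union $\mB$ of $k$ balls. Put $\psi=\psi_1\psi_0^{-1}$. Then $\psi\simeq\phi$, and there is an isotopy $\Phi_s$ from the identity of $M_k$ to $\psi\#\id$. This proves the last sentence of the theorem.

Let $J$ be a short interval about $1/2$. Parametrize $\Phi_s$ by $s\in J$ so that it is constant near the ends. The flow of the model pair $(q,v)$ identifies $q^{-1}(J)$ with $M_k\times J$. The diffeomorphism $\psi\times\id$ of $M\times I$ preserves the model and acts on this slab as $(\psi\#\id)\times\id$. So we get a pseudo-isotopy from $\id$ to $\psi$ by setting
$$f=\begin{cases}\id&\text{below the slab,}\\ (p,s)\mapsto(\Phi_s(p),s)&\text{on the slab,}\\ \psi\times\id&\text{above the slab.}\end{cases}$$
It preserves $q$, and it preserves $v$ off the slab. The path $(q,(1-t)v+tf_*v)$ therefore has no flow lines between critical points of equal index. Precede it by the standard births in $\mB\times I$ and follow it by the image under $f$ of their reverse. The result is a Hatcher--Wagoner family for $f$.

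Finally, compose $f$ with the track of an isotopy from $\id$ to $\phi\psi^{-1}$. This gives a pseudo-isotopy from $\id$ to $\phi$ and only appends a nonsingular path to the family. By Theorem \ref{hw} its invariant $\Sigma$ vanishes.\qed

\end{document}
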